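\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\sC{\mathsf{C}} \def\sD{\mathsf{D}} \def\sI{\mathsf{I}}
\def\sL{\mathsf{L}} \def\sU{\mathsf{U}} \def\sV{\mathsf{V}}
\def\sW{\mathsf{W}} \def\sX{\mathsf{X}} \def\sY{\mathsf{Y}}
\def\sZ{\mathsf{Z}}
\def\cA{\mathcal{A}} \def\cF{\mathcal{F}} \def\cG{\mathcal{G}}
\def\cT{\mathcal{T}} \def\cU{\mathcal{U}} \def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\add{\operatorname{add}} \def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}} \def\Hom{\operatorname{Hom}}
\def\Fac{\operatorname{Fac}} \def\Sub{\operatorname{Sub}}
\def\md{\operatorname{mod}}
\newcommand{\sh}[1]{\langle #1\rangle}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

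\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Torsion pairs in higher Calabi--Yau dimension]{Torsion pairs in $3$-Calabi--Yau categories and in higher cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify torsion pairs in $3$-Calabi--Yau triangulated categories. A torsion pair with functorially finite core amounts to a t-structure on the Iyama--Yoshino reduction at the core, together with a torsion class in an abelian category. When the t-structure is stable, this is the module category of the core. We also classify all torsion pairs in the $m$-cluster category of any acyclic quiver, for every $m$. As applications, we count the torsion pairs in the $2$-cluster category of type $A_n$, and we solve a counting problem of Krause and Stoye on extension closed subcategories.
\end{abstract}

\maketitle

\section{Introduction}

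Holm, J\o rgensen, and Rubey \cite{HJR} put the following three sets in bijection:
\begin{enumerate}
\item torsion pairs in the cluster category of Dynkin type $A_n$,
\item Ptolemy diagrams of an $(n+3)$-gon,
\item dissections of an $(n+3)$-gon in which each cell with at least four sides is marked as either empty or a clique.
\end{enumerate}
The passage from (ii) to (iii) replaces a closure condition by independent choices, and this is what makes counting possible.

Following Iyama and Yoshino \cite{IY}, a \emph{torsion pair} in a triangulated category $\sC$ with suspension $\Sigma$ consists of subcategories $\sX$, $\sY$ such that $\sC(\sX,\sY)=0$ and every object is an extension of an object of $\sY$ by an object of $\sX$. Examples come from t-structures, co-t-structures, and cluster tilting subcategories. The \emph{core} $\sI=\sX\cap\Sigma^{-1}\sY$ is rigid, that is, $\Ext^1(\sI,\sI)=0$.

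Zhou and Zhu \cite{ZZ} extended (iii) to all $2$-Calabi--Yau categories with a cluster tilting object. There a torsion pair is the same as a rigid object, which gives the core, and a set of blocks of the Iyama--Yoshino reduction at that object. In higher Calabi--Yau dimension, particular categories have been treated with arc models: $m$-cluster categories of type $A$ by Chang and Zhu \cite{CZ}, those of type $D$ with $m$ odd by Chang \cite{Chang}, and categories generated by a spherical object by Coelho Sim\~oes and Pauksztello \cite{CSP}. These descriptions are in the style of (ii).

Our main result is a classification in the style of (iii) for arbitrary $3$-Calabi--Yau categories. It needs no cluster tilting object and no enhancement. One new parameter appears, a torsion class in an abelian category. We write $\sC_\sI$ for the reduction of $\sC$ at $\sI$, and $\md\sI$ for the category of finitely presented $\sI$-modules. If $\sI=\add r$ for an object $r$, then $\sI$ is functorially finite and $\md\sI=\md\End(r)$.

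{\bf Theorem A.} {\em Let $\sC$ be a Hom-finite Krull--Schmidt $3$-Calabi--Yau triangulated category.
\begin{enumerate}
\item Let $\sI$ be a functorially finite rigid subcategory. The aisle $\sU$ of a t-structure on $\sC_\sI$ determines an abelian category $\cA_\sU$ and an exact functor $E:\cA_\sU\to\md\sI$, whose kernel is equivalent to the heart of the t-structure. The torsion pairs in $\sC$ with core $\sI$ are in bijection with the pairs $(\sU,\cT)$, where $\sU$ is such an aisle and $\cT$ is a torsion class in $\cA_\sU$ with $\cT\cap\ker E=0$.

\item The stable aisles are the unions of blocks of $\sC_\sI$. For these, $E$ is an equivalence, so $\cT$ is an arbitrary torsion class in $\md\sI$.

\item The torsion pairs $(\sX,\sY)$ in $\sC$ with $\sX$ functorially finite are in bijection with the triples consisting of a functorially finite rigid subcategory $\sI$, a functorially finite torsion class in $\md\sI$, and a set of blocks of $\sC_\sI$.
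\end{enumerate}}

When $\sI=\add r$, the middle entry of the triple in (iii) is a support $\tau$-tilting $\End(r)$-module \cite{AIR}. The proof of Theorem A rests on a version of Happel--Reiten--Smal\o\ tilting \cite{HRS} in which the heart of a t-structure is replaced by the heart of a torsion pair, due to Nakaoka \cite{Na}. The closest precedent we know is the correspondence of Pauksztello and Zvonareva \cite{PZ} between cotorsion pairs of two-term complexes and torsion pairs of modules.

For a finite acyclic quiver $Q$, the $m$-cluster category $\sC_m(Q)$ is $(m+1)$-Calabi--Yau. If $m=2$, we show that the t-structures in Theorem A are always stable. For $m\geq3$ that theorem does not apply, and we use a directed graph $G(Q)$ instead. A vertex of $G(Q)$ is a rigid module $j$ together with a torsion class containing $j$ in the wide subcategory generated by $j$. The arrows are read off from the lattice of torsion classes of $\md kQ$; see Definition \ref{def:graph}.

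{\bf Theorem B.} {\em Let $Q$ be a finite acyclic quiver.
\begin{enumerate}
\item The torsion pairs in $\sC_2(Q)$ are in bijection with the triples consisting of a basic rigid object $r$, a torsion class in $\md\End(r)$, and a set of blocks of the reduction at $r$.

\item For each $m\geq1$, the torsion pairs in $\sC_m(Q)$ are in bijection with the walks of length $m+1$ in $G(Q)$ which close up in the sense of Definition \ref{def:close}.
\end{enumerate}}

Part (ii) builds on work of Enomoto and Sakai \cite{ES} on subcategories of $\md kQ$. Its degree by degree method was used for t-structures by Stanley and van Roosmalen \cite{SvR}, and in terms of the lattice of torsion classes by Sakai \cite{Sakai}.

These classifications lead to two counting results.

{\bf Theorem C.} {\em
\begin{enumerate}
\item Let $t_n$ be the number of torsion pairs in $\sC_2(A_n)$. There are unique series $f_h\in y^{h+1}\mathbb{Z}[[y]]$, $h\geq0$, such that the Hankel matrix $M=(f_{a+b}+f_{a+b+1})_{a,b\geq0}$ satisfies
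\begin{equation}\label{equ:Hankel}
\sum_{h\geq0}f_hz^h=y+(1+z)\sum_{a,b\geq0}z^{a+b}\left(\frac{M^3+M^5}{1-M^2}\right)_{a,b},
\end{equation}
and $f_0=y+\sum_{n\geq0}t_ny^{2n+3}$.

\item Let $Q$ be linearly oriented of type $A_n$. The number of extension closed subcategories of $\md kQ$ is
\[
e_n=\frac{1}{n+1}\sum_{\ell=0}^{n}2^\ell\binom{n+1}{\ell}
\left[\binom{3n+1-\ell}{2n+1}-4\binom{3n-\ell}{2n+1}\right].
\]
\end{enumerate}}

Equation \eqref{equ:Hankel} is a matrix analogue of the equation $\mathcal{P}=y+(\mathcal{P}^2+\mathcal{P}^3)/(1-\mathcal{P})$ which counts Ptolemy diagrams in \cite{HJR}. From $n=0$ on, the two sequences begin
\begin{align*}
t_n:&\quad 1,\ 8,\ 90,\ 1222,\ 18480,\ \dots\\
e_n:&\quad 1,\ 2,\ 7,\ 34,\ 199,\ 1308,\ 9300,\ 69978,\ \dots
\end{align*}
The problem of finding a formula for $e_n$ comes from Krause and Stoye \cite{KS}. Mazorchuk \cite{Ma} gave a recurrence and bounded the exponential growth rate between $9$ and about $12.75$. The rate is $32/3$; see Remark \ref{rmk:asymptotics}.

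\section{Tilting a torsion pair}
\label{sec:tilting}

Throughout, $k$ is an algebraically closed field. Triangulated categories are $k$-linear, essentially small, Hom-finite, and Krull--Schmidt. Subcategories are full and closed under isomorphisms, finite direct sums, and direct summands. We write $\sX*\sY$ for the class of objects $c$ which admit a triangle $x\to c\to y\to\Sigma x$ with $x\in\sX$, $y\in\sY$.

The first member $\sX$ of a torsion pair is called a \emph{torsion class}. By \cite[prop.\ 2.3]{IY}, the torsion classes are precisely the contravariantly finite subcategories closed under extensions. Put
\[
\sX^\circ=\{\,c\mid\Ext^1(\sX,c)=0\,\}.
\]
The torsion pair is then $(\sX,\Sigma\sX^\circ)$ and its core is $\sX\cap\sX^\circ$. Each object $c$ sits in triangles
\begin{equation}\label{equ:triangles}
y\to x\to c\to\Sigma y,\qquad \Sigma^{-1}x'\to c\to y'\to x'
\end{equation}
with $x,x'\in\sX$ and $y,y'\in\sX^\circ$. If $c\in\sX^\circ$ then $x$ is in the core, and if $c\in\sX$ then $y'$ is in the core. A torsion class is an \emph{aisle} if $\Sigma\sX\subseteq\sX$, and is \emph{stable} if $\Sigma\sX=\sX$. An aisle is stable if and only if the heart of its t-structure is zero.

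In this section $\sC$ is any triangulated category. Fix a torsion class $\sU$ with core $\sI$, and set
\[
\sW=\sU^\circ,\qquad \sC^-=\Sigma^{-1}\sU*\sI,\qquad \sC^+=\sI*\Sigma\sW,\qquad
\cA_\sU=(\sC^-\cap\sC^+)/[\sI].
\]
We use the following results of Nakaoka \cite{Na} and Abe and Nakaoka \cite{AN}. The category $\cA_\sU$ is abelian. The inclusion of $\sC^+/[\sI]$ in $\sC/[\sI]$ has a left adjoint $\lambda$, and the inclusion of $\sC^-/[\sI]$ has a right adjoint $\rho$. The composites $\rho\lambda\cong\lambda\rho$ take values in $\cA_\sU$ and define a cohomological functor $H:\sC\to\cA_\sU$. It vanishes on $\sU$ and $\sW$, and on $\sC^-\cap\sC^+$ it is the projection.

\begin{Lemma}\label{lem:H}
For $c\in\sC^-$ and $w\in\sW$, the map $H:\sC(c,\Sigma w)\to\cA_\sU(Hc,H\Sigma w)$ is bijective.
\end{Lemma}

\begin{proof}
Since $\sC(\sI,\Sigma w)=0$, we may compute $\sC(c,\Sigma w)$ in $\sC/[\sI]$. The unit $c\to\lambda c$ and the counit $\rho\Sigma w\to\Sigma w$ identify it with the space of morphisms $\lambda c\to\rho\Sigma w$. Both of these objects lie in $\cA_\sU$, and $H$ inverts the unit and the counit.
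\end{proof}

\begin{Proposition}\label{pro:tilting}
Suppose that $\Ext^2(\sU,\sI)=0$. Then
\[
\cT\mapsto\sX_\cT=\{\,c\in\sC^-\mid Hc\in\cT\,\}
\]
is a bijection from the torsion classes in $\cA_\sU$ to the torsion classes $\sX$ in $\sC$ with $\sU\subseteq\sX\subseteq\sC^-$. Its inverse is $\sX\mapsto H\sX$. In particular, $\sX_0=\sU$ and $\sC^-$ is a torsion class.
\end{Proposition}

\begin{proof}
We start with three properties of $\sC^-$.

(a) \emph{$\sC^-$ contains $\sU$ and is closed under summands and extensions.} The first claim follows from \eqref{equ:triangles}. The second follows from $\sC(\Sigma^{-1}\sU,\sI)=0$, by \cite[prop.\ 2.1]{IY}. The assumption says that $\sC(\Sigma^{-1}\sU,\Sigma\sI)=0$. Hence $\sI*\Sigma^{-1}\sU\subseteq\Sigma^{-1}\sU*\sI$, which gives the third.

(b) \emph{$H$ vanishes on $\Sigma\sC^-=\sU*\Sigma\sI$.} This holds because the assumption gives $\Sigma\sI\subseteq\sW$.

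(c) \emph{Each $c\in\sC$ has a right $\sC^-$-approximation which $H$ inverts.} Choose triangles $\Sigma^{-1}u\to c\to w\to u$ and $w'\to i\to w\to\Sigma w'$ with $u\in\sU$, $i\in\sI$, and $w,w'\in\sW$. Complete the composite $c\to w\to\Sigma w'$ to a triangle $w'\to c'\to c\to\Sigma w'$. The octahedral axiom gives $c'\in\sC^-$. A morphism from an object of $\sC^-$ to $w$ factors through $\sI$, so it becomes zero in $\Sigma w'$. Thus $c'\to c$ is a right $\sC^-$-approximation. It is inverted by $H$ because $Hw=Hw'=0$.

Let $(\cT,\cF)$ be a torsion pair in $\cA_\sU$. If $c$ is an extension of $x''\in\sX_\cT$ by $x'\in\sX_\cT$, then $c\in\sC^-$ by (a), and $Hx'\to Hc\to Hx''\to0$ is exact by (b). So $\sX_\cT$ is closed under extensions.

Next we construct a right $\sX_\cT$-approximation of an object $c$. By (c) we can assume $c\in\sC^-$. Let $Hc\to f$ be the largest quotient in $\cF$. Since $f\in\sC^+$, there is a triangle $i\to f\to\Sigma w\to\Sigma i$ with $i\in\sI$, $w\in\sW$, and it gives $f\cong H\Sigma w$. Lemma \ref{lem:H} lifts the quotient map to a morphism $c\to\Sigma w$, which we complete to a triangle $w\to b\to c\to\Sigma w$. As $Hw=0$, the object $Hb$ is the torsion part of $Hc$. Choose $b'\to b$ as in (c); then $b'\in\sX_\cT$. For $x\in\sX_\cT$ we have $\sC(x,\Sigma w)\cong\cA_\sU(Hx,f)=0$. Hence every morphism $x\to c$ factors through $b$, and then through $b'$. So $\sX_\cT$ is a torsion class, and clearly $H\sX_\cT=\cT$.

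Conversely, let $\sX$ be a torsion class with $\sU\subseteq\sX\subseteq\sC^-$, so that $\sX^\circ\subseteq\sW$. Let $\cT$ and $\cF$ be the essential images of $\sX$ and $\Sigma\sX^\circ$ under $H$. Lemma \ref{lem:H} gives $\cA_\sU(\cT,\cF)=0$. By (b), the first triangle in \eqref{equ:triangles} yields an exact sequence
\[
0\to Hx\to Hc\to H\Sigma y\to0
\]
for every $c$. Thus $(\cT,\cF)$ is a torsion pair. If $c\in\sC^-$ and $Hc\in\cT$, then $\sC(c,\Sigma\sX^\circ)=0$ by Lemma \ref{lem:H}, so $c\in\sX$. Hence $\sX=\sX_\cT$.
\end{proof}

\section{Characterizing torsion pairs in dimension three}

From now until the end of this section, $\sC$ is $3$-Calabi--Yau. Thus $\Ext^2(a,b)$ is dual to $\Ext^1(b,a)$, and a rigid subcategory $\sI$ also satisfies $\Ext^2(\sI,\sI)=0$. Fix a functorially finite rigid subcategory $\sI$ and put
\[
\sZ=\{\,c\mid\Ext^1(\sI,c)=0=\Ext^1(c,\sI)\,\},\qquad \sC_\sI=\sZ/[\sI].
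\]
The groups $\Ext^2(\sI,\sZ)$ and $\Ext^2(\sZ,\sI)$ vanish too.

By \cite[thms.\ 4.2 and 4.7, lem.\ 4.8]{IY}, the \emph{reduction} $\sC_\sI$ is a $3$-Calabi--Yau triangulated category. The suspension $z\sh1$ is the cone of a left $\sI$-approximation of $z$, and $z\sh{-1}$ is the cocone of a right $\sI$-approximation. A triangle of $\sC$ with its three terms in $\sZ$ induces a triangle of $\sC_\sI$, and $\Ext^1$ between objects of $\sZ$ is the same in both categories. We identify subcategories of $\sC_\sI$ with subcategories of $\sZ$ containing $\sI$.

Define
\[
E:\sC\to\md\sI,\qquad Ec=\Ext^1(-,c)|_\sI=\sC(\Sigma^{-1}(-),c)|_\sI.
\]
If $\Ext^1(c,\sI)=0$, then a right $\Sigma^{-1}\sI$-approximation of $c$ sits in a triangle
\begin{equation}\label{equ:z}
\Sigma^{-1}i\to c\to z\to i\qquad\text{with } i\in\sI,\ z\in\sZ.
\end{equation}
Indeed, $Ez=0$ because $E\Sigma^{-1}i\to Ec$ is onto and $Ei=0$, while $\Ext^1(z,\sI)=0$ because $z$ is an extension of $i$ by $c$.

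\begin{Lemma}\label{lem:aisle}
\begin{enumerate}
\item If $\sX$ is a torsion class in $\sC$ with core $\sI$, then $\sX\cap\sZ$ is an aisle in $\sC_\sI$, with torsion free class $(\sX^\circ\cap\sZ)\sh1$.
\item Each aisle $\sU$ in $\sC_\sI$ is a torsion class in $\sC$ with core $\sI$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For $z\in\sZ$, take the triangle $y\to x\to z\to\Sigma y$ of \eqref{equ:triangles}. Since $\sI=\sX\cap\sX^\circ$, we have $\Ext^1(\sI,y)=0$ and $\Ext^2(\sI,x)=0$. The long exact sequence then gives $\Ext^1(\sI,x)=0$ and $\Ext^2(\sI,y)=0$, so $x,y\in\sZ$. Hence $(\sX\cap\sZ,(\sX^\circ\cap\sZ)\sh1)$ is a torsion pair in $\sC_\sI$.

For $u\in\sX\cap\sZ$, the second triangle in \eqref{equ:triangles} has the form $\Sigma^{-1}x'\to u\to i\to x'$ with $i\in\sI$. The morphism $u\to i$ is a left $\sI$-approximation, as $\Ext^1(x',\sI)=0$. So $u\sh1\cong x'$ lies in $\sX\cap\sZ$.

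(ii) The subcategory $\sU$ is closed under extensions in $\sC$. It is contravariantly finite in $\sZ$, since it is so modulo $\sI$ and $\sI$ is contravariantly finite. Moreover, $\sZ$ is contravariantly finite in $\sC$. Namely, given $c$, let $c_1$ be the cocone of a left $\Sigma^2\sI$-approximation of $c$, and let $c_2$ be the cocone of a left $\Sigma\sI$-approximation of $c_1$. Then $\Ext^2(c_1,\sI)=0$, so $\Ext^1(c_2,\sI)=\Ext^2(c_2,\sI)=0$, and $c_2\to c$ is a right $\sZ$-approximation.

Thus $\sU$ is a torsion class, and its core contains $\sI$. If $u$ is in the core, then the triangle $u\to i\to u\sh1\to\Sigma u$ splits, so $u\in\sI$.
\end{proof}

An aisle $\sU$ of $\sC_\sI$ satisfies $\Ext^2(\sU,\sI)=0$. Hence all of Section \ref{sec:tilting} applies to it, and we keep the notation $\sW$, $\sC^\pm$, $\cA_\sU$, $H$. Note that $\Ext^1(\sC^-,\sI)=0$. Since $E$ vanishes on $\sI$, it induces a functor on $\cA_\sU$, also denoted by $E$.

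\begin{Lemma}\label{lem:E}
Let $\sU$ be an aisle in $\sC_\sI$.
\begin{enumerate}
\item $EHc\cong Ec$ naturally in $c\in\sC$.
\item $E:\cA_\sU\to\md\sI$ is exact, and its kernel is the heart of the t-structure on $\sC_\sI$ with aisle $\sU\sh{-1}$.
\item If $\sU$ is stable, then $E:\cA_\sU\to\md\sI$ is an equivalence.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) It suffices to show that
\begin{equation}\label{equ:proj}
H:\sC(\Sigma^{-1}i,c)\to\cA_\sU(H\Sigma^{-1}i,Hc)
\end{equation}
is bijective for all $i\in\sI$ and $c\in\sC$. Take a triangle $u\to c\to\Sigma w\to\Sigma u$ with $u\in\sU$, $w\in\sW$. Both $E$ and $H$ vanish on $\sU$ and on $\Sigma\sU$, so both invert $c\to\Sigma w$. Now apply Lemma \ref{lem:H} to $\Sigma^{-1}i\in\sC^-$.

(ii) By \eqref{equ:proj}, $E$ is left exact on $\cA_\sU$. Represent an epimorphism of $\cA_\sU$ by a morphism $a\to b$ in $\sC^-\cap\sC^+$, with cone $c$. As $H\Sigma a=0$, we get $Hc=0$ and hence $Ec=0$. So $Ea\to Eb$ is onto.

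An object $a\in\sC^-$ has $Ea=0$ if and only if $a\in\sZ$. In a triangle $\Sigma^{-1}u\to z\to i\to u$ with $z\in\sZ$, $i\in\sI$, and $u\in\sU$, the middle map is a left $\sI$-approximation. Hence $\sC^-\cap\sZ=\sU\sh{-1}$. Similarly $\sC^+\cap\sZ=(\sW\cap\sZ)\sh1$, which is the torsion free class of $\sU$ by Lemma \ref{lem:aisle}. The intersection of these two subcategories is the stated heart.

(iii) Now $\ker E=0$. By \eqref{equ:proj} and (ii), the functor $H\Sigma^{-1}$ embeds $\sI$ fully faithfully in the projective objects of $\cA_\sU$. For $a\in\cA_\sU$, a right $\Sigma^{-1}\sI$-approximation gives a morphism $H\Sigma^{-1}i\to a$ whose cokernel is killed by $E$. So it is an epimorphism. Thus $H\Sigma^{-1}\sI$ provides enough projectives, and $E$ is an equivalence.
\end{proof}

\begin{Proposition}\label{pro:main}
Let $\sU$ be an aisle in $\sC_\sI$. The torsion classes $\sX$ in $\sC$ with core $\sI$ and $\sX\cap\sZ=\sU$ are precisely the $\sX_\cT$, where $\cT$ is a torsion class in $\cA_\sU$ with $\cT\cap\ker E=0$.
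\end{Proposition}

\begin{proof}
Let $\sX$ have core $\sI$ and $\sX\cap\sZ=\sU$. For $c\in\sX$, the object $z$ in \eqref{equ:z} lies in $\sX\cap\sZ$. Hence $\sX\subseteq\Sigma^{-1}\sI*\sU\subseteq\sC^-$, and $\sX=\sX_\cT$ for a unique $\cT$ by Proposition \ref{pro:tilting}. If $x\in\sX$ and $EHx=0$, then $x\in\sX\cap\sZ=\sU$, so $Hx=0$. Thus $\cT\cap\ker E=0$.

Conversely, suppose that $\cT\cap\ker E=0$ and let $\sX=\sX_\cT$. If $x\in\sX\cap\sZ$, then $EHx=0$, so $Hx=0$ and $x\in\sX_0=\sU$. Hence $\sX\cap\sZ=\sU$. The core $\sI'$ of $\sX$ contains $\sI$, because $\Ext^1(\sC^-,\sI)=0$. Being rigid, $\sI'$ is therefore contained in $\sX\cap\sZ=\sU$. It is also contained in $\sX^\circ\subseteq\sU^\circ$, so $\sI'=\sI$.
\end{proof}

\begin{Definition}
The \emph{blocks} of $\sC_\sI$ are the classes of indecomposable objects under the equivalence relation generated by $\Ext^1(a,b)\neq0$.
\end{Definition}

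\begin{Remark}\label{rmk:A}
Lemmas \ref{lem:aisle} and \ref{lem:E} and Proposition \ref{pro:main} prove Theorem A(i).

For Theorem A(ii), it remains to identify the stable aisles. If $(\sU,\sV)$ is a torsion pair in $\sC_\sI$ with $\sU$ stable, then Serre duality gives $\sC_\sI(\sV,\sU)=0$. So each indecomposable object is in $\sU$ or in $\sV$, and $\sU$ is a union of blocks. Conversely, blocks are closed under $\sh{\pm1}$ since $\Ext^1(a\sh1,a)\neq0$. Hence there are no morphisms between different blocks, and each union of blocks is a stable aisle.

Explicitly, a union of blocks $\sU$ and a torsion class $\cT$ in $\md\sI$ give the torsion class
\begin{equation}\label{equ:explicit}
\sX=\{\,c\in\Sigma^{-1}\sU*\sI\mid\Ext^1(-,c)|_\sI\in\cT\,\}.
\end{equation}
\end{Remark}

\begin{Proposition}\label{pro:ff}
The torsion class $\sX$ corresponding to $(\sU,\cT)$ is covariantly finite if and only if $\sU$ is stable and $\cT$ is covariantly finite in $\md\sI$.
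\end{Proposition}

\begin{proof}
Suppose that $\sX$ is covariantly finite. For $x\in\sX$, the morphism $x\to z$ of \eqref{equ:z} is a left $\sU$-approximation. So $\sU$ is covariantly finite, and $({}^\perp\sU,\sU)$ is a torsion pair in $\sC_\sI$. For $u\in\sU$, choose a triangle
\[
p\to u\sh{-1}\to u'\to p\sh1
\]
with $p\in{}^\perp\sU$, $u'\in\sU$. Then $p\sh1\in\sU$, so $p\sh3\in\sU$ and $\sC_\sI(p,p\sh3)=0$. Serre duality forces $p=0$. Hence $u\sh{-1}\in\sU$, and $\sU$ is stable.

By Yoneda's lemma, $E$ turns a left $\sX$-approximation of $\Sigma^{-1}i$ into a left $\cT$-approximation of the projective module $E\Sigma^{-1}i$. Pushing out gives approximations of its quotients. So $\cT$ is covariantly finite.

Conversely, let $\sU$ be stable and $\cT$ covariantly finite. Let $\sV$ be the union of the remaining blocks. Then $\Ext^2(\sU,\sV)=0$ by duality, so $\Ext^1(\sC^-,\sV)=0$. If $\Ext^1(c,\sV)=0$, then the object $z$ in \eqref{equ:z} satisfies $\Ext^1(z,\sV)=0$, so $z\in\sU$. It follows that
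\[
\sC^-=\Sigma^{-1}\sI*\sU=\{\,c\mid\Ext^1(c,\sV)=0\,\}=\Sigma^{-1}\sV^\circ .
\]
The last category is covariantly finite, because $\sV$ is a torsion class in $\sC$. So it is enough to find left $\sX$-approximations of objects of $\Sigma^{-1}\sI*\sU$. By taking homotopy pushouts, it is even enough to do so for the objects $\Sigma^{-1}i$ with $i\in\sI$.

Let $E\Sigma^{-1}i\to N$ be a left $\cT$-approximation. Realize a projective presentation of $N$ by a morphism $\Sigma^{-1}i_1\to\Sigma^{-1}i_0$, with cone $x$. Then $x\in\sC^-$ and $Ex\cong N$, so $x\in\sX$. Every morphism $Ex\to Ex'$ is induced by a morphism $x\to x'$. Therefore the morphism $\Sigma^{-1}i\to x$ given by Yoneda's lemma is a left $\sX$-approximation.
\end{proof}

\begin{Remark}
The core of a functorially finite torsion class $\sX$ is functorially finite. Namely, by \eqref{equ:triangles} it is covariantly finite in $\sX$ and contravariantly finite in $\sX^\circ$, and $\sX^\circ={}^\perp(\Sigma^2\sX)$ is a torsion class by the dual of \cite[prop.\ 2.3]{IY}. Together with Proposition \ref{pro:ff}, this proves Theorem A(iii).
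\end{Remark}

\begin{Remark}
Every finite dimensional algebra $\Lambda$ occurs in Theorem A. The perfect derived category of the graded trivial extension of $\Lambda$ by $\Hom_k(\Lambda,k)$, placed in degree $3$, is $3$-Calabi--Yau. Its free module of rank one is rigid with endomorphism algebra $\Lambda$. By \eqref{equ:explicit}, the lattice of torsion classes of $\md\Lambda$ embeds in the poset of torsion classes of this category.
\end{Remark}

\section{Characterizing torsion pairs in higher cluster categories}

Let $Q$ be a finite acyclic quiver and $\sD=\sD^b(\md kQ)$. Each indecomposable object of $\sD$ is $\Sigma^ia$ for a module $a$, and we call $i$ its \emph{degree}. For $m\geq1$, put $F=\tau^{-1}\Sigma^m$ and $\sC_m(Q)=\sD/F$. By Keller \cite{Keller}, this is an $(m+1)$-Calabi--Yau triangulated category and the projection $\pi:\sD\to\sC_m(Q)$ is a triangle functor.

A subcategory of $\md kQ$ is \emph{wide} if it is closed under kernels, cokernels, and extensions. Let $j$ be a rigid module and $\cW(j)$ the smallest wide subcategory containing it. Then $\cW(j)$ is the module category of a hereditary algebra, and $j$ is a tilting module in it; see \cite[sec.\ 3.1]{ES}. Classical tilting theory gives the following for $a\in\cW(j)$.
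\begin{itemize}
\item $a\in\Sub j$ if and only if $\Ext^1(a,j)=0$.
\item $a\in\add j$ if and only if $\Ext^1(a,j)=0=\Ext^1(j,a)$.
\item There is an exact sequence $0\to j'\to a'\to a\to0$ with $j'\in\add j$ and $\Ext^1(a',j)=0$.
\end{itemize}

The next lemma is close to results of \cite{ES}, where the functorially finite case is treated.

\begin{Lemma}\label{lem:vertices}
\begin{enumerate}
\item If $\sL\subseteq\md kQ$ is closed under extensions, then $\Fac\sL$ is a torsion class, $\Sub\sL$ is a torsion free class, and $\sL=\Fac\sL\cap\Sub\sL$.
\item The contravariantly finite extension closed subcategories of $\md kQ$ are in bijection with the pairs $(j,\cG)$, where $j$ is a basic rigid module and $\cG$ is a torsion class in $\cW(j)$ containing $j$. The bijection is given by
\[
\sL=\{\,a\in\cG\mid\Ext^1(a,j)=0\,\}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Since $\Ext^1$ is right exact, an extension of quotients of objects of $\sL$ is a quotient of an extension of these objects. So $\Fac\sL$ is a torsion class, and dually for $\Sub\sL$.

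Suppose $a\twoheadrightarrow b\hookrightarrow a'$ with $a,a'\in\sL$. The class of $a'$ in $\Ext^1(a'/b,b)$ lifts to $\Ext^1(a'/b,a)$. If $e$ is the middle term of a lift, then the pushout square gives an exact sequence $0\to a\to b\oplus e\to a'\to0$. Hence $b\in\sL$.

(ii) Let $\sL$ be contravariantly finite and closed under extensions. For a module $b$, the functor $\Ext^1(-,b)$ is a quotient of $\Hom(-,b')$, where $b'$ is a cosyzygy of $b$. So $\sL$ is contravariantly finite in $\sD$, and is a torsion class there. Its core is rigid, hence equal to $\add j$ for a basic rigid module $j$.

For $a\in\sL$, Equation \eqref{equ:triangles} gives an exact sequence $0\to a\to j^0\to j^1\to0$ with $j^0\in\add j$ and $j^1\in\sL$. By right exactness of $\Ext^1$, also $j^1\in\add j$. Hence $\sL\subseteq\cW(j)$ and $\Sub\sL=\Sub j$. Part (i), applied in $\cW(j)$, shows that $\sL$ has the stated form with $\cG=\cW(j)\cap\Fac\sL$.

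Conversely, let $\sL$ be defined by a pair $(j,\cG)$. It is closed under extensions, and $\Sub\sL=\Sub j$. Each module has a right $\Sub j$-approximation by \cite{AS}, and by (i) its restriction to the $\Fac\sL$-torsion submodule is a right $\sL$-approximation. The first two tilting facts show that the core of $\sL$ is $\add j$. The third shows that each $a\in\cG$ is a quotient of some $a'\in\sL$. So $\sL$ determines $j$ and $\cG$.
\end{proof}

We identify $(j,\cG)$ with $\sL$. Following Asai and Pfeifer \cite{AP}, an interval $[\cU,\cT]$ of torsion classes in $\md kQ$ is called \emph{wide} if $\cU^\perp\cap\cT$ is a wide subcategory.

\begin{Definition}\label{def:graph}
The vertices of $G(Q)$ are the pairs of Lemma \ref{lem:vertices}(ii). Given vertices $(j,\cG)$ and $(j',\cG')$, put $\cU={}^\perp j$ and $\cT=\Fac\cG'$. There is an arrow $(j,\cG)\to(j',\cG')$ when the intervals $[\cT\cap\cU,\cT]$ and $[\cU,\cT\vee\cU]$ are both wide.
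\end{Definition}

\begin{Lemma}\label{lem:arrows}
There is an arrow $\sL\to\sL'$ if and only if each morphism $a'\to a$ with $a'\in\sL'$, $a\in\sL$ has its kernel in $\sL'$ and its cokernel in $\sL$.
\end{Lemma}

\begin{proof}
We have $\cT=\Fac\sL'$, and $\cF=\Sub\sL$ is the torsion free class of $\cU$. Consider the condition
\begin{itemize}
\item[$(*)$] each morphism $t\to f$ with $t\in\cT$, $f\in\cF$ has its kernel in $\cT$ and its cokernel in $\cF$.
\end{itemize}
It implies the condition of the lemma by Lemma \ref{lem:vertices}(i). For the converse, choose $a'\twoheadrightarrow t\to f\hookrightarrow a$. The kernel of $t\to f$ is a quotient of the kernel of the composite, and the cokernel of $t\to f$ embeds in the cokernel of the composite.

Now put $\cV=(\cT\cap\cU)^\perp\cap\cT$, which contains $\cT\cap\cF$. Assume $(*)$. Then $\cT\cap\cF$ is wide. The $\cU$-torsion submodule of an object of $\cT$ lies in $\cT\cap\cU$ by $(*)$, so $\cV=\cT\cap\cF$. Thus the first interval is wide, and dually so is the second.

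Conversely, assume that $\cV$ is wide, and let $t\to f$ be given. Its image $b$ lies in $\cV$. Let $t_0$ be the $(\cT\cap\cU)$-torsion submodule of $t$. Then $t\to b$ factors through $t/t_0\in\cV$, and the kernel of $t/t_0\to b$ lies in $\cV$. So the kernel of $t\to f$ is an extension of objects of $\cT$. Dually, the second interval takes care of cokernels.
\end{proof}

The \emph{layers} of a subcategory $\sX\subseteq\sD$ are the categories $\sL_i=\{\,a\in\md kQ\mid\Sigma^ia\in\sX\,\}$. They determine $\sX$.

\begin{Proposition}\label{pro:walks}
A subcategory of $\sD$ is a torsion class if and only if its layers form a walk $\cdots\to\sL_i\to\sL_{i+1}\to\cdots$ in $G(Q)$.
\end{Proposition}

\begin{proof}
If $\sX$ is closed under extensions, then so are its layers. The cone of a morphism of modules $\varphi:a'\to a$ is $\operatorname{coker}\varphi\oplus\Sigma\ker\varphi$, so consecutive layers satisfy the condition of Lemma \ref{lem:arrows}.

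Conversely, assume these two properties of the layers. Let $b\to e\to a\to\Sigma b$ be a triangle with $a,b\in\sX$. Writing subscripts for homology, we have exact sequences
\[
a_{i+1}\to b_i\to e_i\to a_i\to b_{i-1}.
\]
So $e_i$ is an extension of a kernel and a cokernel which both lie in $\sL_i$. Hence $e\in\sX$.

Only objects of degrees $i$ and $i-1$ have non-zero morphisms to an object of degree $i$. Therefore $\sX$ is contravariantly finite if all its layers are, as in the proof of Lemma \ref{lem:vertices}(ii). Conversely, the degree $i$ part of a right $\sX$-approximation of $\Sigma^ia$ is a right $\Sigma^i\sL_i$-approximation.
\end{proof}

Let $\nu$ be the Nakayama functor. For an indecomposable module $a$, the object $F\Sigma^ia$ is $\Sigma^{i+m}\tau^{-1}a$ if $a$ is not injective, and is $\Sigma^{i+m+1}\nu^{-1}a$ if $a$ is injective.

\begin{Definition}\label{def:close}
A walk $\sL_0\to\cdots\to\sL_{m+1}$ \emph{closes up} if the following hold.
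\begin{enumerate}
\item The non-projective indecomposables of $\sL_m$ are the $\tau^{-1}a$ for non-injective indecomposable $a\in\sL_0$.
\item The indecomposables of $\sL_{m+1}$ are the $\tau^{-1}a$ for non-injective indecomposable $a\in\sL_1$, and the $\nu^{-1}a$ for injective indecomposable $a\in\sL_0$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{pro:orbit}
Sending a torsion class $\sX$ in $\sC_m(Q)$ to the layers $\sL_0,\dots,\sL_{m+1}$ of $\pi^{-1}\sX$ gives a bijection onto the walks which close up.
\end{Proposition}

\begin{proof}
The image under $\pi$ of an $F$-stable torsion pair is a torsion pair. Conversely, the preimage of a torsion class is $F$-stable and closed under extensions. It is contravariantly finite, because the finitely many components $F^sx\to c$ of a right approximation $\pi x\to\pi c$ make up a right approximation of $c$. So torsion classes in $\sC_m(Q)$ correspond to $F$-stable torsion classes in $\sD$.

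A fundamental domain for $F$ consists of the indecomposables of degrees $0,\dots,m-1$ and the shifted projectives of degree $m$. Hence an $F$-stable torsion class is determined by $\sL_0,\dots,\sL_{m+1}$, and these form a walk which closes up.

Given such a walk, let $\sX\subseteq\sD$ be the $F$-stable subcategory which agrees with it on the fundamental domain. By Definition \ref{def:close}, $\sX$ has the prescribed layers in all degrees $0,\dots,m+1$. By induction on the number of summands of $b$, closure under extensions need only be checked on triangles $b\to e\to a\to\Sigma b$ with $b$ indecomposable. After applying a power of $F$, the degree $i$ of $b$ satisfies $0\leq i\leq m$. Summands of $a$ outside degrees $i$ and $i+1$ split off, and the argument of Proposition \ref{pro:walks} gives $e\in\sX$.

Finally, each $F$-orbit contains an object of degree between $1$ and $m+1$. Such an object has a right $\sX$-approximation, because $\sL_0,\dots,\sL_{m+1}$ are contravariantly finite.
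\end{proof}

\begin{Remark}
This proves Theorem B(ii). If $Q$ is Dynkin, then $G(Q)$ is finite; let $T$ be its adjacency matrix. The conditions on $\sL_0$ and $\sL_{m+1}$ involve only $\sL_1$ and $\sL_m$. Hence the number of torsion pairs in $\sC_m(Q)$ is $\operatorname{tr}(\Theta T^{m-1})$ for a matrix $\Theta$ independent of $m$, and it satisfies a linear recurrence in $m$.
\end{Remark}

\begin{Proposition}\label{pro:stable}
Each rigid subcategory $\sI$ of $\sC=\sC_2(Q)$ is $\add r$ for an object $r$, and each aisle in $\sC_\sI$ is stable.
\end{Proposition}

\begin{proof}
The layers of $\pi^{-1}\sI$ in degrees $0,1,2$ are rigid, so they have finitely many indecomposables. This gives the first claim.

Suppose that an aisle $\sU$ has an indecomposable object $h$ in its heart. Then $h\sh s\notin\sU\sh{s+1}$ for all $s$. The t-structure axioms and Serre duality in $\sC_\sI$ give
\begin{equation}\label{equ:orth}
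\Ext^1(\sU\sh{s+3},h\sh s)=0=\Ext^1(h\sh s,\sU\sh{s+3}).
\end{equation}
For some $i\in\{0,1,2\}$, there are infinitely many $s\geq0$ such that $h\sh s$ is represented by $\pi\Sigma^ia_s$ for an indecomposable module $a_s$.

By Lemma \ref{lem:aisle}, each $\sU\sh s$ is a torsion class in $\sC$. Let $(j_s,\cG_s)$ be the layer of its preimage in degree $i$. Then $\cW(j_s)$ is the smallest wide subcategory containing this layer, so $\cW(j_{s+1})\subseteq\cW(j_s)$. Thus $j_{s+1}$ is rigid in $\cW(j_s)$ and has at most as many summands as $j_s$. If it has as many, then it is tilting in $\cW(j_s)$ and the two wide subcategories coincide. So the chain is eventually constant.

Choose $s$ large among the infinitely many values above. Then $a_s\in\cW(j_s)=\cW(j_{s+3})$. Since $\Ext^1$ in $\sD$ is a summand of $\Ext^1$ in $\sC$, Equation \eqref{equ:orth} gives
\[
\Ext^1(j_{s+3},a_s)=0=\Ext^1(a_s,j_{s+3}).
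\]
Hence $a_s\in\add j_{s+3}$, so $h\sh s\in\sU\sh{s+3}$. This is a contradiction.
\end{proof}

\begin{Remark}
Theorem B(i) follows from Proposition \ref{pro:stable} and Theorem A(i), (ii).
\end{Remark}

\section{Counting torsion pairs in type $A_n$}

\subsection{The $2$-cluster category}

Let $P$ be a $(2n+4)$-gon. Call a diagonal \emph{admissible} if it cuts $P$ into two polygons with even numbers of sides. By Baur and Marsh \cite{BM}, the indecomposable objects of $\sC_2(A_n)$ correspond to the admissible diagonals, and two diagonals cross if and only if $\Ext^1$ between them is non-zero in at least one direction. So a basic rigid object $r$ is a dissection of $P$ into cells with even numbers of sides.

The indecomposables of the reduction at $r$ are the admissible diagonals inside the cells. A quadrangle has none. In a larger cell, with vertices numbered cyclically, $\{p,p+3\}$ crosses $\{p+1,p+4\}$, and each admissible diagonal ending in $p$ crosses $\{p-1,p+2\}$. So each cell with at least six sides contributes one block. If $c(r)$ is the number of such cells, Theorem B(i) gives
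\begin{equation}\label{equ:sum}
t_n=\sum_r2^{c(r)}\cdot\#\{\text{torsion classes in }\md\End(r)\}.
\end{equation}

The quiver of $\End(r)$ has a vertex for each diagonal of $r$, and an arrow for each corner of a cell which is enclosed by two diagonals. All arrows turn the same way around their corners. The relations say that two consecutive arrows in the same cell compose to zero. For quadrangulations this is due to Murphy \cite{Murphy}. The general case follows by passing to an idempotent subalgebra, since the non-zero paths are those which rotate about a single vertex of $P$.

The following description is a form of Chapoton's serpent nests \cite{ChapotonStokes} and of the noncrossing tree partitions of Garver and McConville \cite{GM}.

\begin{Definition}
A \emph{numbering} of a dissection assigns an integer $\geq0$ to each corner of each cell, and a number $\epsilon\in\{0,1\}$ to each side of each cell. The \emph{load} of a side is $a+b+\epsilon$, where $a$ and $b$ are the numbers at the two adjacent corners of its cell. We require that the two cells along a diagonal give it the same load, and that the edges of $P$ have load $0$.
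\end{Definition}

\begin{Lemma}\label{lem:numbering}
The torsion classes in $\md\End(r)$ are in bijection with the numberings of $r$.
\end{Lemma}

\begin{proof}
The algebra $\End(r)$ is gentle. A string cannot use two consecutive arrows of one cell. So it can be drawn as a curve which starts in a cell, crosses one or more diagonals, cuts off a corner of each intermediate cell, and stops in another cell. The cells form a tree, so the curve never returns to a cell. By \cite{BR}, the algebra is therefore representation finite, and its indecomposable modules are the string modules of these curves. All of them are bricks. By \cite{Asai}, the torsion classes correspond to the sets of curves whose modules are pairwise Hom-orthogonal.

Two curves with no diagonal in common are Hom-orthogonal and can be drawn disjointly. Otherwise their common diagonals form one segment. Looking outwards from an end of the segment, each curve turns left, stops, or turns right. One kind of turn follows an arrow and the other opposes one; say that left turns follow arrows. By \cite{CB}, there is a non-zero morphism from the first module to the second if and only if, at both ends, the first curve turns left or stops and the second stops or turns right.

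So two distinct curves are Hom-orthogonal if and only if the first is strictly to the left of the second at one end and strictly to the right at the other. This says that they can be drawn disjointly and do not both stop on entering the same cell through the same side.

For a pairwise orthogonal set, the curves through a given diagonal are thus ordered in the same way by their behaviour on either side of it. Hence the whole set can be drawn disjointly, in a unique way up to isotopy. Record how many curves cut off each corner, and whether a curve stops after entering through each side. This is a numbering, and the load of a side is the number of curves crossing it. Conversely, a numbering prescribes disjoint pieces of curves in each cell, and these join up uniquely along the diagonals.
\end{proof}

Now distinguish a base edge, and allow this one edge to have any load $h\geq0$. Give a numbered dissection the weight $2^{c}y^N$, where $c$ counts the cells with at least six sides and $N$ counts the edges of the polygon other than the base. Let $f_h$ be the total weight of all such dissections of all even polygons with load $h$ on the base. We include the degenerate polygon consisting of one edge, with weight $y$ and load $0$.

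By \eqref{equ:sum} and Lemma \ref{lem:numbering}, we have $f_0=y+\sum_nt_ny^{2n+3}$. The curves through the base stop in distinct cells, so $h$ is at most the number of cells. Hence $y^{h+1}$ divides $f_h$.

Consider the cell on the base of a non-degenerate polygon. Suppose that it has $2\ell$ sides, with corner numbers $a=a_1,a_2,\dots,a_{2\ell}=b$, where $a$ and $b$ are adjacent to the base. The side between the corners $s$ and $s+1$ has load $a_s+a_{s+1}$ or $a_s+a_{s+1}+1$. The polygon glued to it therefore contributes $M_{a_s,a_{s+1}}$. Summing over the intermediate corner numbers gives $(M^{2\ell-1})_{a,b}$. The cell itself has weight $1$ if $\ell=2$ and weight $2$ if $\ell\geq3$, and the base has load $a+b$ or $a+b+1$. Since
\[
M^3+2M^5+2M^7+\cdots=\frac{M^3+M^5}{1-M^2},
\]
we obtain \eqref{equ:Hankel}.

The divisibility condition makes all matrix products converge formally. The coefficients of $y^N$ on the right of \eqref{equ:Hankel} involve only coefficients of lower powers of $y$ in the $f_h$, so the solution is unique. This proves Theorem C(i).

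\subsection{Extension closed subcategories}

Let $Q$ be linearly oriented of type $A_n$. Every subcategory of $\md kQ$ is contravariantly finite, so $e_n$ is the number of pairs $(j,\cG)$ in Lemma \ref{lem:vertices}(ii). We sort them by the wide subcategory $\cW=\cW(j)$.

The wide subcategories correspond to the noncrossing partitions of $\{0,\dots,n\}$, see \cite{IT}. A partition gives the product, over its parts $B$, of the module categories of linearly oriented quivers of type $A_{|B|-1}$. A torsion class in $\cW$ which contains a tilting module contains the injectives, so it is itself generated by a tilting module. Hence the pairs with $\cW(j)=\cW$ are the intervals in the poset of tilting modules of $\cW$.

For linearly oriented $A_s$, this poset is the Tamari lattice of binary trees with $s$ nodes \cite{BK}. By Chapoton \cite{ChapotonTamari}, it has
\[
\iota_s=\frac{2\,(4s+1)!}{(s+1)!\,(3s+2)!}
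\]
intervals. So $e_n$ is the sum of $\prod_B\iota_{|B|-1}$ over all noncrossing partitions of $\{0,\dots,n\}$.

Put $N(x)=1+\sum_{n\geq0}e_nx^{n+1}$ and $K(z)=1+\sum_{s\geq0}\iota_sz^{s+1}$. Removing the part containing $0$ leaves an arbitrary noncrossing partition after each of its elements, so
\[
N(x)=K\big(xN(x)\big).
\]
If $z=u(1-u)^3$, then Lagrange inversion gives
\[
[z^{s+1}](u-2u^2)=\frac{1}{s+1}\left[\binom{4s+2}{s}-4\binom{4s+1}{s-1}\right]=\iota_s .
\]
Thus $K(z)=1+u-2u^2=(1-u)(1+2u)$. Substituting $z=xN(x)$ yields
\begin{equation}\label{equ:param}
N=(1-u)(1+2u),\qquad x=\frac{u(1-u)^2}{1+2u}.
\end{equation}
A second application of Lagrange inversion gives
\[
e_n=\frac{1}{n+1}\,[u^n]\,(1-4u)\,\frac{(1+2u)^{n+1}}{(1-u)^{2n+2}},
\]
and expanding the right hand side proves Theorem C(ii).

\begin{Remark}\label{rmk:asymptotics}
In \eqref{equ:param}, the derivative $dx/du$ has its only positive zero below $1$ at $u=1/4$, where $x=3/32$. The derivative $dN/du$ vanishes there as well, so $N$ has a singularity of exponent $3/2$. Singularity analysis of inverse functions \cite[sec.\ VI.7]{FS} gives
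\[
e_n\sim\frac{72}{25\sqrt{5\pi}}\left(\frac{32}{3}\right)^{n}n^{-5/2}.
\]
\end{Remark}

\end{document}
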